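\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\be{{\bf e}}
\def\bm{{\bf m}}
\def\cM{\mathcal{M}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\supp{\textnormal{supp\,}}

\begin{document}

\title{Radial symmetry and uniqueness of minimizers for power-law interaction energies without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the potential $W_{a,b}(\bx)=\frac{|\bx|^a}{a}-\frac{|\bx|^b}{b}$ on $\R^d$ with $-d<b<2$, convexity gives uniqueness of the energy minimizer up to translation when $2\le a\le 4$. Shu extended this to exponents $a$ close to that interval. We obtain results which need no such closeness. For $d\ge2$, every minimizer is radially symmetric in the whole range $-d<b<a<2$. In this range the minimizer is unique if $a\ge -2$ or $b\le 4-d$, which covers all cases in dimensions $d\le 6$. If $a+b\ge 6-d$, it is the uniform distribution on a sphere. For Newtonian or stronger repulsion, $-d<b\le 2-d$, the minimizer is unique for every $a>b$, however large. The proofs use second variation identities, a continuation argument for stable critical points, and rearrangement of lower-dimensional projections.
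\end{abstract}

\section{Introduction}

The object of this paper is the interaction energy
\begin{equation}\label{E}
E_{a,b}[\rho]=\frac12\iint W_{a,b}(\bx-\by)\rd\rho(\bx)\rd\rho(\by),\qquad W_{a,b}(\bx)=\frac{|\bx|^a}{a}-\frac{|\bx|^b}{b}\,,
\end{equation}
defined on the set $\cM(\R^d)$ of probability measures. Here $-d<b<a$, and $\frac{|\bx|^0}{0}$ stands for $\ln|\bx|$. Minimizers exist and have compact support \cite{SST15,CCP15}. We ask when the minimizer is \emph{unique} up to translation.

Most known answers come from \emph{linear interpolation convexity (LIC)}, that is, strict convexity of the energy on measures with a given center of mass. It holds for $-d<b\le 2\le a\le 4$ with $b<a$ and $(a,b)\ne(4,2)$, and it is the basis for many explicit formulas for minimizers \cite{Lop19,CS23,Fra22,DLM1,FM25}. In one dimension, displacement convexity handles $b\le 1\le a$, see \cite{McC97,CFP12}. For Newtonian repulsion $b=2-d$, uniqueness is known among steady states supported on a ball \cite{FHK11,FH13}, and among steady states for nearly quadratic attraction \cite{ShT21}. The result closest to ours is due to Shu.

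\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Shu25}}]\label{thm_shu}
For each $-d<b<2$ there are $a_-(b)<2$ and $a_+(b)>4$ such that $E_{a,b}$ has only one minimizer up to translation whenever $a_-(b)<a<a_+(b)$.
\end{theorem}

Shu shows that for $a$ close enough to $[2,4]$ the energy is still convex on a ball which contains all centered minimizers. Our first two results are not perturbative. They allow one to take $a_-(b)=\max\{b,-2\}$ for every $b$, $a_-(b)=b$ for $b\le 4-d$, and $a_+(b)=\infty$ for $b\le 2-d$.

\begin{theorem}\label{thm_main1}
Let $-d<b<a<2$, and assume that $a\ge -2$ or $b\le 4-d$. Then the minimizer of $E_{a,b}$ is unique up to translation. In particular, if $d\le 6$, this holds for all $-d<b<a<2$.
\end{theorem}

\begin{theorem}\label{thm_main2}
Let $-d<b\le 2-d$. Then the minimizer of $E_{a,b}$ is unique up to translation for every $a>b$.
\end{theorem}

For $a<2$, symmetry holds with no restriction on the exponents.

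\begin{theorem}\label{thm_rad}
Let $d\ge2$ and $-d<b<a<2$. Then every minimizer of $E_{a,b}$ is radially symmetric about its center of mass.
\end{theorem}

Frank and Matzke \cite{FM25} determined when a spherical shell is the minimizer for $2\le a\le 4$, and suggested that a similar result might hold for other $a$. The next theorem gives one. At $a=2$ its hypothesis becomes their sharp condition $b\ge 4-d$.

\begin{theorem}\label{thm_shell}
Let $-d<b<a<2$ and $a+b\ge 6-d$. Then, up to translation, the only minimizer of $E_{a,b}$ is the uniform distribution on $\partial B(0;R)$, where
\begin{equation}\label{Rab}
R=\frac12\left(\frac{\Gamma(\frac{d+b-1}{2})\Gamma(\frac{2d+a-2}{2})}{\Gamma(\frac{d+a-1}{2})\Gamma(\frac{2d+b-2}{2})}\right)^{\frac1{a-b}}.
\end{equation}
\end{theorem}

Together with earlier work, Theorem \ref{thm_main1} gives the following classification.

\begin{corollary}
Let $d\ge 2$ and $-d<b<a\le 4$. If $d\ge7$, assume also $a\ge-2$. Then the minimizer of $E_{a,b}$ is unique up to translation if and only if $b\le 2$ and $(a,b)\ne(4,2)$.
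\end{corollary}

Indeed, sufficiency follows from Theorem \ref{thm_main1} and LIC. For $(a,b)=(4,2)$ there are many minimizers \cite{DLM2}. For $b>2$ a minimizer has finite support \cite{CFP17} and is not a single Dirac mass, so rotating it produces others.

We now describe the ideas of the proofs.

\subsection{Second variation and symmetry}

A rotated minimizer is again a minimizer, so the difference of the two has nonpositive energy. For $a<2$, the Fourier transform of $W_{a,b}$ is negative at low frequencies and positive at high ones. The nonradial part of a minimizer must therefore be weighted towards low frequencies. We obtain the opposite conclusion by summing the second variation over the conformal vector fields of the spheres about the center of mass. Summing over these fields is an idea of Lawson and Simons \cite{LS73}. The argument requires no regularity of the minimizer.

\subsection{From stability to uniqueness}

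For $a\ge-2$ a related computation shows that a nonnegative second variation is positive, except along translations. The test directions are products of an almost null direction with the coordinate functions, as in the eigenvalue estimates of Payne, P\'olya and Weinberger \cite{PPW56}. We then follow a stable critical point while the attraction is deformed into a quadratic one, for which the problem is convex. This passage from nondegeneracy to uniqueness is modeled on Frank and Lenzmann \cite{FL13}. Since minimizers may be singular, we carry it out for a regularized energy, with a stability estimate that is uniform in the regularization.

\subsection{Strong repulsion and spherical shells}

For $b\le 2-d$ we write the energy in terms of projections of $\rho$. One-dimensional projections were used for anisotropic energies by Carrillo and Shu \cite{CS24}. We choose the dimension so that the repulsion becomes a Sobolev norm of nonnegative order. Rearrangement then applies, much as in the sharp Nash inequality of Carlen and Loss \cite{CL93}, and the rearranged density is again the projection of a probability measure. For Theorem \ref{thm_shell} we show that the potential of any compactly supported radial probability measure has at most one critical radius.

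\subsection{What is not covered}

We expect uniqueness for all $-d<b<a<2$. We do not prove it when $4-d<b<a<-2$ and $a+b<6-d$, a region which is empty for $d\le6$. There we obtain only radial symmetry. For $a>4$ and $b>2-d$ we add nothing to Theorem \ref{thm_shu}. Some restriction on $b$ is needed in Theorem \ref{thm_main2}, since for fixed $b<0$ the minimizers are not radial when $d$ and then $a$ are large \cite{BCH20}. We do not claim that $2-d$ is the exact threshold.

\subsection{Organization of this paper}

Section \ref{sec_prep} collects preliminary facts, and Section \ref{sec_rad} proves Theorem \ref{thm_rad}. Section \ref{sec_stab} contains the estimates for the regularized energy. Theorems \ref{thm_main1}, \ref{thm_main2} and \ref{thm_shell} are proved in Sections \ref{sec_proof1}, \ref{sec_proof2} and \ref{sec_shell}, respectively.

Throughout, $E=E_{a,b}$, $C_0=2\min E$ and $K_p(\bx)=-\frac{|\bx|^p}{p}$, so that $W:=W_{a,b}=K_b-K_a$. For a kernel $k$ and signed measures $\mu,\nu$ we write
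\[
\ip{\mu}{\nu}_k=\iint k(\bx-\by)\rd\mu(\bx)\rd\nu(\by),\qquad \bm[\mu]=\int\bx\rd\mu,\qquad \hat\mu(\xi)=\int e^{-i\bx\cdot\xi}\rd\mu\,.
\]
A probability measure $\rho$ is \emph{centered} if $\bm[\rho]=0$. A signed measure $\mu$ is \emph{balanced} if $\int\rd\mu=0$ and $\bm[\mu]=0$.

\section{Preparations}\label{sec_prep}

\subsection{Minimizers and the Euler-Lagrange condition}

\begin{theorem}[{\cite[Theorem 1.4]{CCP15}, \cite{BCLR13}}]\label{thm_EL}
Let $-d<b<a$. Then $E$ has a minimizer, and all centered minimizers are supported in a common ball $\overline{B(0;R_*)}$. Every minimizer $\rho$ satisfies $W*\rho\ge C_0$ Lebesgue-a.e., $W*\rho\le C_0$ on $\supp\rho$, and $W*\rho=C_0$ $\rho$-a.e.
\end{theorem}

We note that $C_0<W_\infty:=\lim_{|\bx|\to\infty}W(\bx)$. For $a\ge0$ the limit is infinite. For $a<0$ it is zero, and a widely dilated smooth density has negative energy. We also recall from \cite[Lemma 3.2]{Shu25} that the energies of the mollifications of a minimizer converge to $\min E$. Finally, by homogeneity,
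\begin{equation}\label{copos}
\ip{\nu}{\nu}_{W-C_0}\ge0\qquad\text{for every finite measure }\nu\ge0\,.
\end{equation}

\subsection{Gaussian and Fourier representations}

For $-d<p<2$ and $\tau>0$ let
\[
G_\tau(\bx)=e^{-\tau|\bx|^2},\qquad \omega_p(\tau)=\frac{\tau^{-1-p/2}}{2\Gamma(1-\frac p2)},\qquad c_p=\frac{2^{p-1}\Gamma(\frac{d+p}2)}{\pi^{d/2}\Gamma(1-\frac p2)}>0\,.
\]
Differentiation in $|\bx|^2$ shows that
\begin{equation}\label{gauss}
K_p(\bx)-K_p(\be_1)=\int_0^\infty\big(G_\tau(\bx)-e^{-\tau}\big)\omega_p(\tau)\rd\tau\,.
\end{equation}
For fixed $\bx$ the integrand has one sign, which justifies the uses of Fubini's theorem below. The Gaussian is positive definite:
\begin{equation}\label{gaussF}
\ip{\mu}{\mu}_{G_\tau}=(4\pi\tau)^{-d/2}\int e^{-|\xi|^2/4\tau}|\hat\mu(\xi)|^2\rd\xi\,.
\end{equation}
In particular, if two compactly supported probability measures have finite $K_p$-energy, then so does their sum. For any real $p$ we put
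\[
I_p[\mu]=\int_{\R^d}|\xi|^{-d-p}|\hat\mu(\xi)|^2\rd\xi\,.
\]
The following formulas are known, see \cite[Section 3]{Shu25}. We include a short derivation.

\begin{lemma}\label{lem_Fou}
Let $-d<p<2$ and let $\mu$ be a compactly supported signed measure.
\begin{enumerate}
\item[(i)] Suppose that $p<0$ and $\mu\ge0$, or that $\int\rd\mu=0$ and $\ip{|\mu|}{|\mu|}_{K_p}<\infty$. Then
\[
\ip{\mu}{\mu}_{K_p}=\int_0^\infty\ip{\mu}{\mu}_{G_\tau}\,\omega_p(\tau)\rd\tau=c_pI_p[\mu]\,.
\]
\item[(ii)] If $\mu\in L^2$ is balanced, then $\ip{\mu}{\mu}_{|\bx|^2K_p}=-(d+p)(p+2)\,c_pI_{p+2}[\mu]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first equality in (i) follows from \eqref{gauss}, which for $p<0$ also reads $K_p=\int G_\tau\omega_p\rd\tau$. The second follows by integrating \eqref{gaussF} in $\tau$.

For (ii), let $N(\tau)=\ip{\mu}{\mu}_{G_\tau}$. It is $O(\tau^2)$ at $0$ and $O(\tau^{-d/2})$ at infinity. Since $\ip{\mu}{\mu}_{|\bx|^2}=0$, \eqref{gauss} and an integration by parts give
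\[
\ip{\mu}{\mu}_{|\bx|^2K_p}=-\int_0^\infty N'\omega_p\rd\tau=-\frac{p+2}{2}\int_0^\infty N\omega_p\frac{\rd\tau}{\tau}\,.
\]
By \eqref{gaussF}, the last integral equals $2(d+p)c_pI_{p+2}[\mu]$.
\end{proof}

\subsection{Midpoints of minimizers}

A minimizer $\rho$ is critical under dilations, and therefore
\begin{equation}\label{virial}
\ip{\rho}{\rho}_{|\bx|^a}=\ip{\rho}{\rho}_{|\bx|^b}\,,
\end{equation}
where $|\bx|^0=1$.

\begin{lemma}\label{lem_mid}
Let $b<2$. If $\rho_0$, $\rho_1$ and $\frac12(\rho_0+\rho_1)$ are all minimizers, then $\rho_0=\rho_1$.
\end{lemma}

\begin{proof}
The relations \eqref{virial} and $\ip{\rho}{\rho}_{K_b}-\ip{\rho}{\rho}_{K_a}=C_0$ determine $\ip{\rho}{\rho}_{K_b}$, also when $a$ or $b$ is zero. So this quantity is the same for the three measures. The parallelogram law and Lemma \ref{lem_Fou}(i) give $I_b[\rho_0-\rho_1]=0$.
\end{proof}

\section{Radial symmetry of minimizers}\label{sec_rad}

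In this section $d\ge2$, $n=d-1$, $-d<b<a<2$, and $\rho$ is a centered minimizer. We use the variables
\[
s=\bx\cdot\by,\qquad w=|\bx-\by|^2=|\bx|^2+|\by|^2-2s,\qquad \Lambda=|\bx|^2|\by|^2-s^2\,.
\]
They satisfy $0\le\Lambda\le|\bx|^2w$. If $k$ is a function of $|\bx|$, $|\by|$ and $s$, such as a radial kernel evaluated at $\bx-\by$, we set
\[
\cT k=nsk-\Lambda\partial_sk,\qquad T[k]=\iint\cT k\rd\rho(\bx)\rd\rho(\by)\,.
\]
The term $\Lambda\partial_sk$ is read as zero on $\{\bx=\by\}$. Since $\rho$ is centered, $T[1]=0$. Since $\partial_sK_p=w^{p/2-1}$ and $\rho$ has finite energy, the integrals $T[K_a]$ and $T[K_b]$ converge absolutely.

\subsection{Conformal variations and rotations}

\begin{lemma}\label{lem_conf}
There holds $(2n+b)T[K_b]\ge(2n+a)T[K_a]$.
\end{lemma}

\begin{proof}
The field $X_j(\bx)=|\bx|^2\be_j-x_j\bx$ is tangent to the spheres about the origin and has divergence $-nx_j$. Let $\Phi_t$ be its flow and $J_t=\det\nabla\Phi_t>0$. Applying \eqref{copos} to the push-forward of $J_t\rho$ under $\Phi_t$ gives
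\[
\iint\big(W(\Phi_t\bx-\Phi_t\by)-C_0\big)J_t(\bx)J_t(\by)\rd\rho(\bx)\rd\rho(\by)\ge0\,,
\]
with equality at $t=0$. For small $t$ and distinct $\bx,\by\in\supp\rho$, the ratio $|\Phi_t\bx-\Phi_t\by|/|\bx-\by|$ lies in $[\frac12,2]$, and its first two $t$-derivatives are uniformly bounded. We may thus differentiate twice under the integral. This gives $\iint D_j^2(W-C_0)\rd\rho\rd\rho\ge0$, where
\[
D_j=X_j(\bx)\cdot\nabla_\bx+X_j(\by)\cdot\nabla_\by-n(x_j+y_j)\,.
\]

The first order part of $D_j$ annihilates $|\bx|$ and $|\by|$. It maps $s$ to the $j$-th component of ${\bf P}=(|\by|^2-s)\bx+(|\bx|^2-s)\by$. Hence
\[
D_jk=\alpha x_j+\beta y_j,\qquad \alpha=(|\by|^2-s)\partial_sk-nk,\quad \beta=(|\bx|^2-s)\partial_sk-nk\,.
\]
Using $\bx\cdot{\bf P}=\Lambda$ and $\sum_j\be_j\cdot X_j(\bx)=n|\bx|^2$, we find
\[
\sum_jD_j(\alpha x_j)=\Lambda\partial_s\alpha+n|\bx|^2\alpha-n(|\bx|^2+s)\alpha=-\cT\alpha\,.
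\]
In the same way $\sum_jD_j(\beta y_j)=-\cT\beta$. Therefore
\[
\sum_jD_j^2k=\cT(2nk-w\partial_sk)\,.
\]
Now $2nK_p-w\partial_sK_p=(2n+p)K_p$, up to an additive constant when $p=0$. Constants do not contribute because $T[1]=0$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem_rot}
If $\rho$ is not radial, then $0<T[K_b]<T[K_a]$.
\end{lemma}

\begin{proof}
Let $O^{ij}_\vartheta$ be the rotation by the angle $\vartheta$ in the $(x_i,x_j)$-plane. Let $\mu^{ij}_\vartheta$ be the difference between $\rho$ and its image under $O^{ij}_\vartheta$, and put
\begin{align*}
N_\vartheta(\tau)&=\vartheta^{-2}\sum_{i<j}\ip{\mu^{ij}_\vartheta}{\mu^{ij}_\vartheta}_{G_\tau}\\
&=\sum_{i<j}\iint\frac{2G_\tau(\bx-\by)-G_\tau(O^{ij}_\vartheta\bx-\by)-G_\tau(O^{ij}_{-\vartheta}\bx-\by)}{\vartheta^2}\rd\rho\rd\rho\,.
\end{align*}
For $\tau$ in a bounded interval we have $0\le N_\vartheta(\tau)\le C\tau$, uniformly in $\vartheta$. On functions of $|\bx|,|\by|,s$, the operator $\sum_{i<j}(x_i\partial_{x_j}-x_j\partial_{x_i})^2$ acts as $\Lambda\partial_s^2-ns\partial_s$. Since $\partial_sG_\tau=2\tau G_\tau$, we get
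\[
N(\tau):=\lim_{\vartheta\to0}N_\vartheta(\tau)=2\tau\,T[G_\tau]\,.
\]
Some angular derivative of $\hat\rho$ is not identically zero. So \eqref{gaussF} and Fatou's lemma give $N(\tau)>0$ for all $\tau>0$. By \eqref{gauss} and $T[1]=0$,
\begin{equation}\label{TN}
T[K_p]=\int_0^\infty\omega_p(\tau)\frac{N(\tau)}{2\tau}\rd\tau>0,\qquad p=a,b\,.
\end{equation}

The measure $\mu^{ij}_\vartheta$ is a difference of two minimizers, whose midpoint has energy at least $\min E$. By the parallelogram law, $\ip{\mu^{ij}_\vartheta}{\mu^{ij}_\vartheta}_W\le0$. Lemma \ref{lem_Fou}(i) turns this into $\int(\omega_b-\omega_a)N_\vartheta\rd\tau\le0$.

The ratio $\omega_b/\omega_a$ is a positive multiple of $\tau^{(a-b)/2}$, so $\omega_b-\omega_a$ has the sign of $\tau-\tau_0$ for some $\tau_0>0$. Let $\vartheta\to0$, using dominated convergence on $(0,\tau_0)$ and Fatou's lemma on $(\tau_0,\infty)$. We obtain $\int(\omega_b-\omega_a)N\rd\tau\le0$, with an absolutely convergent integral. Then \eqref{TN} gives
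\[
T[K_b]-T[K_a]\le\int_0^\infty(\omega_b-\omega_a)\Big(\frac1{2\tau}-\frac1{2\tau_0}\Big)N\rd\tau<0\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_rad}}

Since $d\ge2$ and $b>-d$, we have $0<2n+b<2n+a$. If $\rho$ were not radial, Lemma \ref{lem_rot} would give $(2n+b)T[K_b]<(2n+a)T[K_a]$. This contradicts Lemma \ref{lem_conf}. \qed

\section{Stable critical points of a regularized energy}\label{sec_stab}

In this section $d\ge1$, $-d<b<a<2$ and $a\ge-2$. We work on $\Omega=\overline{B(0;L)}$ with $L\ge1$, and extend densities by zero outside $\Omega$. For $0\le t\le1$ let
\[
W_t=(1-t)W_{a,b}+tW_{2,b}=W+tU,\qquad U=\frac{|\bx|^2}{2}+K_a\,.
\]
The potentials $W_t$ are bounded from below uniformly in $t$. There is $C_1\ge0$, depending only on $a$ and $b$, such that
\begin{equation}\label{Ubd}
\frac{|\bx|^2}{4}-C_1\le U\le W+|\bx|^2+C_1\,.
\end{equation}

\subsection{A dichotomy for signed measures}

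For $\mu\in L^2(\Omega)$ we use the negative Sobolev norm
\[
\|\mu\|^2=\int(1+|\xi|^2)^{-(d+b)/2}|\hat\mu(\xi)|^2\rd\xi\le I_b[\mu]\,.
\]
For smooth $\varphi$ and $\mu,\nu\in L^2(\Omega)$ we have
\begin{equation}\label{bdd}
\Big|\int\varphi\mu\Big|+\|\varphi\mu\|\le C_\varphi\|\mu\|,\qquad |\ip{\mu}{\nu}_{W_t}|\le C\|\mu\|\|\nu\|\,,
\end{equation}
with constants that depend on $L$ but not on $t$. The first estimate is standard, since $\varphi$ may be cut off outside $\Omega$. It bounds $\hat\mu$ and its first two derivatives by $C\|\mu\|$ on compact sets. Hence $I_a[\mu]+I_b[\mu]\le C\|\mu\|^2$ if $\int\mu=0$. By Lemma \ref{lem_Fou}(i), the second estimate follows for functions of zero mass. The general case is obtained by subtracting multiples of a fixed smooth density.

\begin{lemma}\label{lem_dich}
There is $\delta>0$ such that, for all $t\in[0,1]$ and all balanced $\mu\in L^2(\Omega)$,
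\[
\max\big\{\ip{\mu}{\mu}_{W_t},\ \ip{\mu}{\mu}_{|\bx|^2W_t}\big\}\ge\delta\|\mu\|^2\,.
\]
\end{lemma}

\begin{proof}
Let $\gamma_p=(d+p)(p+2)$. The assumption $a\ge-2$ gives $\gamma_a\ge0$ and $\gamma_a>\gamma_b$. This is the only place where it is used. For balanced $\mu$ we have $\ip{\mu}{\mu}_{|\bx|^2}=0$ and
\[
\ip{\mu}{\mu}_{|\bx|^4}=2\Big(\int|\bx|^2\mu\Big)^2+4\sum_{i,j}\Big(\int x_ix_j\mu\Big)^2\ge0\,.
\]
So Lemma \ref{lem_Fou} gives
\begin{align*}
\ip{\mu}{\mu}_{W_t}&=c_bI_b[\mu]-(1-t)c_aI_a[\mu]\,,\\
\ip{\mu}{\mu}_{|\bx|^2W_t}&\ge(1-t)\gamma_ac_aI_{a+2}[\mu]-\gamma_bc_bI_{b+2}[\mu]\,.
\end{align*}

Suppose that the lemma fails. Then there are $t_j\to t$ and balanced $\mu_j$ with $\|\mu_j\|=1$ for which both right-hand sides have nonpositive upper limit. We may assume that $\mu_j$ converges weakly in $H^{-(d+b)/2}$ to a distribution $\mu$. Then $\hat\mu_j\to\hat\mu$ locally uniformly, and $|\hat\mu_j(\xi)|\le C|\xi|^2$ for $|\xi|\le1$. For $p>b$ and $r\ge1$, the region $|\xi|>r$ contributes at most $Cr^{b-p}$ to $I_p[\mu_j]$. Therefore $I_p[\mu_j]\to I_p:=I_p[\mu]$ for $b<p<4$, while $\liminf I_b[\mu_j]\ge\max\{1,I_b\}$. We conclude that
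\begin{equation}\label{twoineq}
c_b\max\{1,I_b\}\le(1-t)c_aI_a,\qquad (1-t)\gamma_ac_aI_{a+2}\le\gamma_bc_bI_{b+2}\,.
\end{equation}

In particular $\mu\ne0$. By H\"older's inequality $p\mapsto\ln I_p$ is convex, so $I_{a+2}/I_{b+2}\ge I_a/I_b$. The first inequality in \eqref{twoineq} then gives $(1-t)c_aI_{a+2}\ge c_bI_{b+2}>0$. Since $\gamma_a\ge0$ and $\gamma_a>\gamma_b$, this contradicts the second.
\end{proof}

\subsection{Stability implies strict stability}

Fix $h\in C_c^\infty(\R^d)$. For $0<\epsilon<\frac12$, $|\theta|\le1$ and probability densities $\rho$ on $\Omega$, define
\[
F_t[\rho]=\frac{\epsilon}{2-\epsilon}\int\rho^{2-\epsilon}+\frac12\ip{\rho}{\rho}_{W_t}+\frac12|\bm[\rho]|^2+\theta\int h\rho\,.
\]
Let $f(u)=(u_+/\epsilon)^{1/(1-\epsilon)}$. The exponent $2-\epsilon$ is chosen so that $f$ is $C^1$, while the first term of $F_t$ is almost quadratic. Note that $f(u)=(1-\epsilon)uf'(u)$.

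\begin{definition}
A \emph{critical point} of $F_t$ is a pair $(u,\lambda)\in C(\Omega)\times\R$ such that $\rho=f(u)$ satisfies
\begin{equation}\label{crit}
u+W_t*\rho+\bm[\rho]\cdot\bx+\theta h=\lambda\quad\text{on }\Omega,\qquad\int\rho=1\,.
\end{equation}
It is \emph{interior} if $u<0$ on $\partial\Omega$. Let $\cH=\{\sqrt{f'(u)}\,g:g\in L^2(\Omega)\}$ and $\cH_0=\{\mu\in\cH:\int\mu=0\}$. On $\cH$ put
\[
Q(\mu,\nu)=\int_{\{u>0\}}\frac{\mu\nu}{f'(u)}+\ip{\mu}{\nu}_{W_t},\qquad Q[\mu]=Q(\mu,\mu)\,.
\]
The critical point is \emph{stable} if $Q[\mu]+|\bm[\mu]|^2\ge0$ on $\cH_0$, and \emph{strictly stable} if the inequality is strict for $\mu\ne0$.
\end{definition}

The density $\rho$ determines $(u,\lambda)$, and we also call $\rho$ a critical point.

\begin{lemma}\label{lem_null}
For an interior critical point we have $\rho\in\cH$, $\partial_j\rho\in\cH_0$ and $\bm[\rho]=-\theta\int\rho\nabla h$. Moreover,
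\begin{align}
Q(\mu,\partial_j\rho)&=-\theta\int\mu\,\partial_jh&&\text{for }\mu\in\cH_0\,,\label{null1}\\
Q(\mu,\rho)&=-\int(\epsilon u+\theta h)\mu&&\text{for balanced }\mu\in\cH\,.\label{null2}
\end{align}
\end{lemma}

\begin{proof}
Convolution with $W_t$ maps compactly supported $H^r$ functions into $H^{r+d+b}_{\rm loc}$. Composition with $f$ preserves the bounded $H^r_{\rm loc}$ functions for $0\le r\le1$. Since $\rho$ vanishes near $\partial\Omega$, finitely many applications of these two facts to \eqref{crit} give $u\in H^1(\Omega)$ and $\rho\in H^1(\R^d)$. Thus $\partial_j\rho=f'(u)\partial_ju\in\cH_0$, and
\[
\partial_ju+W_t*\partial_j\rho=-\be_j\cdot\bm[\rho]-\theta\partial_jh\,.
\]
Integration against $\mu$ gives \eqref{null1}. The left side integrates to zero against $\rho$, which gives the formula for $\bm[\rho]$. Finally $\rho=(1-\epsilon)uf'(u)$, so $\rho\in\cH$ and \eqref{null2} follows from \eqref{crit}.
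\end{proof}

\begin{lemma}\label{lem_gap}
Let $M\in\R$. There are $\epsilon_0,\theta_0,C_2>0$, depending only on $a,b,d,L,h,M$, with the following property. Let $\epsilon\le\epsilon_0$, $|\theta|\le\theta_0$ and $t\in[0,1]$. Then every stable interior critical point with $F_t[\rho]\le M$ is strictly stable, and
\begin{equation}\label{gap}
\Big(\int h\mu\Big)^2\le C_2\big(Q[\mu]+|\bm[\mu]|^2\big)\qquad\text{for }\mu\in\cH_0\,.
\end{equation}
\end{lemma}

\begin{proof}
All constants in this proof depend only on $a,b,d,L,h,M$. Put $\|\mu\|_*^2=\|\mu\|^2+\int_{\{u>0\}}\mu^2/f'(u)$. By \eqref{bdd}, the form $Q$ and multiplication by a fixed polynomial are bounded in this norm.

The bound $F_t[\rho]\le M$ controls $\int u\rho=\epsilon\int\rho^{2-\epsilon}$. It also controls $\ip{\rho}{\rho}_{K_b}$, because $K_b\le2W_t+C$ on $\overline{B(0;2L)}$. Applying Lemma \ref{lem_Fou}(i) to $\rho$ minus a fixed smooth density, we get $\|\rho\|\le C$. Hence
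\begin{equation}\label{rhobd}
\|\rho\|_*^2+\int u^2f'(u)\le C\,.
\end{equation}

We first remove the translations. For $\mu\in\cH_0$ write $\bm=\bm[\mu]$ and $\mu^\circ=\mu+\bm\cdot\nabla\rho$. Then $\mu^\circ$ is balanced, and an integration by parts gives
\begin{equation}\label{circ}
\Big|\int\varphi\,(\mu^\circ-\mu)\Big|\le C_\varphi|\bm|\qquad\text{for smooth }\varphi\,.
\end{equation}
By \eqref{null1}, $Q[\mu^\circ]-Q[\mu]=-\theta\int(\mu+\mu^\circ)\,\bm\cdot\nabla h$. Therefore
\begin{equation}\label{Qcirc}
\big|Q[\mu^\circ]-Q[\mu]\big|\le C|\theta||\bm|\big(|\bm|+\min\{\|\mu\|,\|\mu^\circ\|\}\big)\,.
\end{equation}
Stability gives $Q[\mu^\circ]\ge0$, and $|\bm|\le C\|\mu\|$. So
\begin{equation}\label{almost}
Q[\mu]+C|\theta|\|\mu\|^2\ge0\qquad\text{for }\mu\in\cH_0\,.
\end{equation}

Next let $\mu\in\cH$ be balanced with $\|\mu\|_*=1$, so that $0\le Q[\mu]\le C$. The identity $|\bx-\by|^2=|\bx|^2+|\by|^2-2\bx\cdot\by$ gives
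\begin{equation}\label{comm}
\frac12\ip{\mu}{\mu}_{|\bx|^2W_t}=Q(\mu,|\bx|^2\mu)-\sum_jQ[x_j\mu]\,,
\end{equation}
since the local terms cancel. Each $x_j\mu$ lies in $\cH_0$, so $Q[x_j\mu]\ge-C|\theta|$ by \eqref{almost}.

Write $|\bx|^2\mu=\nu+\kappa\rho$ with $\kappa=\int|\bx|^2\mu$ and $\nu\in\cH_0$. By \eqref{rhobd}, $|\kappa|+\|\nu\|_*\le C$. The Cauchy-Schwarz inequality for the nonnegative form in \eqref{almost} gives $|Q(\mu,\nu)|\le C(Q[\mu]+|\theta|)^{1/2}$. From \eqref{null2} and \eqref{rhobd} we get $|Q(\mu,\rho)|\le C(\epsilon+|\theta|)$. These estimates bound \eqref{comm} from above. We also have $\ip{\mu}{\mu}_{W_t}\le Q[\mu]$. Lemma \ref{lem_dich} now yields
\[
\|\mu\|^2\le C(Q[\mu]+|\theta|)^{1/2}+C\epsilon\,.
\]
On the other hand,
\[
1=\|\mu\|^2+Q[\mu]-\ip{\mu}{\mu}_{W_t}\le Q[\mu]+C\|\mu\|^2\,.
\]
For small $\epsilon_0$ and $\theta_0$, the last two inequalities force $Q[\mu]\ge c>0$.

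Finally let $\mu\in\cH_0$ be arbitrary. We apply this bound to $\mu^\circ$ and use \eqref{Qcirc}. After decreasing $\theta_0$, we obtain
\[
Q[\mu]+|\bm|^2\ge c'\big(\|\mu^\circ\|_*^2+|\bm|^2\big),\qquad c'>0\,.
\]
This gives strict stability. With \eqref{bdd} and \eqref{circ} it also gives \eqref{gap}.
\end{proof}

\subsection{Uniform estimate on the size of critical points}

Fix $\eta\in(0,1]$ with $C_0+4\eta<W_\infty$, and let $A=|C_0|+R_*^2+C_1+1$.

\begin{lemma}\label{lem_size}
There is $R_1$, depending only on $a,b,d,\eta$, with the following property. If a critical point of $F_t$ satisfies
\begin{equation}\label{apriori}
F_t[\rho]\le\frac{C_0}2+\eta+tA,\qquad\frac12\ip{\rho}{\rho}_U\le A,\qquad L|\bm[\rho]|+|\theta|\|h\|_{L^\infty}\le\eta\,,
\end{equation}
then $u(\bx)<0$ for all $\bx\in\Omega$ with $|\bx|\ge R_1$.
\end{lemma}

\begin{proof}
Integrating \eqref{crit} against $\rho$ gives
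\begin{equation}\label{lam}
\lambda=\epsilon\int\rho^{2-\epsilon}+\ip{\rho}{\rho}_{W_t}+|\bm[\rho]|^2+\theta\int h\rho\le2F_t[\rho]+\eta\,.
\end{equation}
So $(W_t*\rho)(\bx)\le C_0+4\eta+2tA$ wherever $u(\bx)\ge0$.

By \eqref{Ubd} and \eqref{apriori}, $\int|\by|^2\rho\le C$ with $C$ independent of $L$. The mass of $\rho$ outside $B(0;|\bx|/2)$ is thus at most $4C|\bx|^{-2}$. The potentials $W_0$ and $W_1$ are bounded from below, and tend to $W_\infty$ and $\infty$ at infinity. Hence we can choose $R_1$ so that, for $|\bx|\ge R_1$,
\[
(W_0*\rho)(\bx)>C_0+4\eta,\qquad (W_1*\rho)(\bx)>C_0+4\eta+2A\,.
\]
A convex combination of these inequalities shows that $u(\bx)<0$.
\end{proof}

\section{Proof of Theorem \ref{thm_main1}}\label{sec_proof1}

We treat $a\ge-2$ first, and then $a<-2$ with $2-d<b\le4-d$. The remaining case $b\le2-d$ is contained in Theorem \ref{thm_main2}, whose proof uses only the first of these two cases.

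\subsection{The case $a\ge-2$}\label{sec_cont}

Take $L=\max\{R_1,R_*\}+1$ and any $h\in C_c^\infty(\R^d)$. We use Lemma \ref{lem_gap} with $M=\frac{C_0}{2}+\eta+A$. The numbers $\epsilon_0,\theta_0$ will be decreased finitely many times, and we always assume $\epsilon\le\epsilon_0$ and $|\theta|\le\theta_0$.

\medskip\noindent\emph{Step 1: minimizers of $F_0$.}
By the direct method, $F_0$ has a minimizer among probability densities on $\Omega$. The first variation at any minimizer gives $\rho=f(u)$ a.e., with $u$ defined by \eqref{crit}. Since $W$ is bounded from below, $u$ is bounded from above. Thus $\rho$ is bounded, $u$ is continuous, and $\rho$ is a critical point. The second variation gives $Q[\mu]+|\bm[\mu]|^2\ge0$ for $\mu=\varphi\rho$ with $\varphi$ bounded and $\int\mu=0$. Such $\mu$ are dense in $\cH_0$, so $\rho$ is stable.

Testing with mollifications of a centered minimizer of $E$, we find $\limsup\min F_0\le C_0/2$ as $(\epsilon,\theta)\to0$. By lower semicontinuity, every weak limit point of minimizers of $F_0$ is then a centered minimizer of $E$. In particular $\bm[\rho]\to0$ and $\limsup\int|\bx|^2\rho\le R_*^2$. By \eqref{Ubd},
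\[
\frac12\ip{\rho}{\rho}_U\le E[\rho]+\int|\bx|^2\rho+\frac{C_1}2\,.
\]
So for small $\epsilon_0,\theta_0$, every minimizer of $F_0$ satisfies \eqref{apriori} with $t=0$. By Lemmas \ref{lem_size} and \ref{lem_gap}, it is interior and strictly stable.

\medskip\noindent\emph{Step 2: local branches and compactness.}
Fix $\epsilon$. The system \eqref{crit} is a $C^1$ equation in $C(\Omega)\times\R$ with parameters $(t,\theta)$. Its linearization is
\[
(v,\ell)\mapsto\Big(v+W_t*\mu+\bm[\mu]\cdot\bx-\ell,\ \int\mu\Big),\qquad\mu=f'(u)v\,,
\]
which is a compact perturbation of the identity. If $(v,\ell)$ lies in the kernel, integration against $\mu$ gives $Q[\mu]+|\bm[\mu]|^2=0$. At a strictly stable point this implies $\mu=0$. Then $v=\ell$, and $\ell f'(u)=0$ gives $\ell=0$. So the implicit function theorem applies at every strictly stable point.

Stability and strict stability mean that the form
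\[
g\mapsto\|g\|_{L^2}^2+\ip{\mu}{\mu}_{W_t}+|\bm[\mu]|^2,\qquad\mu=\sqrt{f'(u)}\,g\,,
\]
is nonnegative or positive, respectively, on the orthogonal complement of $\sqrt{f'(u)}$ in $L^2(\Omega)$. The associated operator is a compact perturbation of the identity, and it depends continuously on $(t,u)$ in norm. Hence stability is a closed condition and strict stability is an open one. Being interior is also an open condition.

The set of $(t,\theta,u,\lambda)$ satisfying \eqref{crit} and \eqref{apriori} is compact. Indeed, \eqref{lam} bounds $\lambda$ from both sides. Then \eqref{crit} bounds $u$ from above, so $\rho$ is bounded. The functions $W_t*\rho$ are therefore bounded and equicontinuous on $\Omega$.

\medskip\noindent\emph{Step 3: continuation to $t=1$.}
Fix $\theta$ as well. Starting from a minimizer of $F_0$, let $\rho_t$ be the maximal $C^1$ branch of interior, strictly stable critical points. Differentiating \eqref{crit} in $t$ and integrating against $\dot\rho_t=f'(u_t)\dot u_t$, we get
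\[
\frac{\rd}{\rd t}\,\frac12\ip{\rho_t}{\rho_t}_U=-Q[\dot\rho_t]-|\bm[\dot\rho_t]|^2\le0\,.
\]
By \eqref{crit} we also have $\frac{\rd}{\rd t}F_t[\rho_t]=\frac12\ip{\rho_t}{\rho_t}_U$. So the first two conditions in \eqref{apriori} persist along the branch. The third holds for small $\theta_0$, by the formula for $\bm[\rho]$ in Lemma \ref{lem_null}.

By Step 2, at the right end of the branch there is a limit point which is stable and satisfies \eqref{apriori}. It is interior by Lemma \ref{lem_size}, and strictly stable by Lemma \ref{lem_gap}. The implicit function theorem continues the branch through this point. Hence the branch exists on all of $[0,1]$.

At $t=1$ there is only one critical point. Indeed, subtracting the equations for two of them and integrating against $\rho-\tilde\rho$ gives
\[
\int(u-\tilde u)\big(f(u)-f(\tilde u)\big)+c_bI_b[\rho-\tilde\rho]=0\,,
\]
because the quadratic attraction cancels the term containing $\bm$. Both terms are nonnegative, so $\rho=\tilde\rho$.

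The set of $t$ at which two branches agree is closed, is open by the implicit function theorem, and contains $1$. So they also agree at $t=0$. Therefore $F_0$ has exactly one minimizer, which we denote by $\rho^\theta$.

\medskip\noindent\emph{Step 4: removing the regularization.}
By uniqueness and compactness, $\rho^\theta$ depends continuously on $\theta$. By Step 2 the dependence is $C^1$. Let $\cV_\epsilon(\theta)=F_0[\rho^\theta]$ and $\mu=\partial_\theta\rho^\theta$. The computation of Step 3 gives
\[
\cV_\epsilon'(\theta)=\int h\rho^\theta,\qquad \cV_\epsilon''(\theta)=\int h\mu=-Q[\mu]-|\bm[\mu]|^2\,.
\]
By \eqref{gap}, $(\cV_\epsilon'')^2\le C_2|\cV_\epsilon''|$, so $|\cV_\epsilon''|\le C_2$ uniformly in $\epsilon$. Since $\cV_\epsilon(0)\ge C_0/2$, we obtain
\[
\cV_\epsilon(\theta)+\cV_\epsilon(-\theta)\ge C_0-C_2\theta^2,\qquad|\theta|\le\theta_0\,.
\]

Now let $\rho$ and $\tilde\rho$ be centered minimizers of $E$. We bound the two terms on the left by testing with mollifications of $\rho$ and $\tilde\rho$, respectively. Sending $\epsilon\to0$ and then removing the mollification, we get
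\[
\theta\int h\rd(\rho-\tilde\rho)\ge-C_2\theta^2,\qquad|\theta|\le\theta_0\,.
\]
Thus $\int h\rd\rho=\int h\rd\tilde\rho$. Since $h$ was arbitrary, $\rho=\tilde\rho$. \qed

\subsection{The case $a<-2$ and $2-d<b\le4-d$}

We use the domination principle \cite[Theorems 1.27 and 1.29]{Lan72}, which says the following. Let $d\ge3$ and $k=|\bx|^{\alpha-d}$ with $0<\alpha\le2$. Let $\mu,\nu$ be positive measures with $\ip{\mu}{\mu}_k<\infty$. If $k*\mu\le k*\nu$ holds $\mu$-a.e., then it holds everywhere.

Let $\rho$ be a centered minimizer and $V=W*\rho-C_0$. The measure $\rho$ has no atoms, and it is radial by Theorem \ref{thm_rad}. In the sense of distributions,
\[
\Delta W=(d+a-2)|\bx|^{a-2}-(d+b-2)|\bx|^{b-2}\le C-c|\bx|^{b-2}
\]
for some $c>0$. There are probability densities $\psi_r$ supported in $\overline{B(0;r)}$ such that
\[
\frac{{\bf 1}_{B(0;r)}}{|B(0;r)|}-\delta_0=\frac{r^2}{2(d+2)}\Delta\psi_r\,.
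\]
Let $\bx\in\supp\rho$. By Theorem \ref{thm_EL}, the average of $V$ over $B(\bx;r)$ is at least $V(\bx)$. So $\int(\psi_r*\Delta W)(\bx-\by)\rd\rho(\by)\ge0$. Since $\Delta W$ is bounded from above, Fatou's lemma as $r\to0$ gives $(\Delta W*\rho)(\bx)\ge0$. Therefore $|\cdot|^{b-2}*\rho\le C/c$ on $\supp\rho$, and
\begin{equation}\label{dom}
(d+b-2)\,|\cdot|^{b-2}*\rho\le(d+a-2)\,|\cdot|^{a-2}*\rho\qquad\text{on }\supp\rho\,.
\end{equation}

By the Riesz composition formula, $|\cdot|^{a-2}$ is a positive multiple of $|\cdot|^{b-2}*|\cdot|^{a-b-d}$. The domination principle with $\alpha=d+b-2$ thus extends \eqref{dom} to $\R^d$. So $\Delta V\ge0$. It also follows that $|\cdot|^{b-2}*\rho\le C/c$ everywhere, which makes $V$ continuous.

Let $R$ be the outer radius of $\supp\rho$. Then $V\le0$ on $\partial B(0;R)$, and by the maximum principle $V\le0$ on $\overline{B(0;R)}$. Given two centered minimizers, label them $\rho$ and $\tilde\rho$ so that $\tilde\rho$ is supported in this ball. Then $\ip{\rho}{\tilde\rho}_W\le C_0$, so their midpoint is a minimizer. Lemma \ref{lem_mid} gives $\rho=\tilde\rho$. \qed

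\section{Proof of Theorem \ref{thm_main2}}\label{sec_proof2}

Let $-d<b\le2-d$. By Section \ref{sec_cont}, we may assume $a<-2$ or $a\ge2$. If $a<-2$, then $d\ge3$. So the three cases below cover all possibilities.

In the first two we use an elementary fact. Let $e$ be a quadratic form which is nonnegative on a cone, and let $e[g_0]=0$. Then its bilinear form satisfies
\begin{equation}\label{cone}
e(g_0,\varphi)=0\quad\text{if $g_0\pm t\varphi$ lies in the cone for all small $t>0$.}
\end{equation}

\subsection{Projection to an integer dimension}

Assume that $d\ge3$ and $a>2-d$, or that $d=2$, $b\le-1$ and $a\ge2$. Let $k=\max\{d-2,1\}$ and $s=-\frac{b+k}2$. Then $k<d\le k+2$, $0\le s<1$ and $a>-k$.

Let $P:\R^d\to\R^k$ be the coordinate projection. For a compactly supported $\rho\in\cM(\R^d)$ and an orthogonal matrix $O$, let $g_O$ be the push-forward of $\rho$ under $PO$. We average over $O$ with respect to the Haar probability measure. In polar coordinates, $I_b[\rho]$ is a positive multiple of the average of $\int_{\R^k}|\xi|^{2s}|\hat g_O|^2\rd\xi$. Since $a>-k$, the average of $K_a(PO\bx)$ is a positive multiple of $K_a(\bx)$, plus a constant if $a=0$. So for $\rho$ of finite energy, $g_O\in H^s(\R^k)$ for a.e. $O$, and Lemma \ref{lem_Fou}(i) gives
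\begin{equation}\label{proj}
E[\rho]-\min E=\int e[g_O]\rd O\,.
\end{equation}
Here, for certain constants $\alpha,\beta>0$ and $c\in\R$,
\[
e[g]=\alpha\int_{\R^k}|\xi|^{2s}|\hat g|^2\rd\xi-\beta\ip{g}{g}_{K_a}+c\Big(\int g\Big)^2.
\]
We consider $e$ on the cone of nonnegative, compactly supported functions in $H^s(\R^k)$.

A radially decreasing probability density $g$ in this cone is a mixture of uniform distributions on balls. Each of these is the projection of the uniform distribution on a sphere in $\R^{k+2}$. Since $d\le k+2$, there is a radial $\rho\in\cM(\R^d)$ with $g_O=g$ for all $O$. We call it the \emph{lift} of $g$. By \eqref{proj}, $e[g]\ge0$.

For general $g$ in the cone, let $g^*$ be its symmetric decreasing rearrangement. Passing to $g^*$ does not increase the first term of $e$, by the fractional P\'olya-Szeg\H{o} inequality \cite[Section 9]{AL89}. By the strict Riesz inequality \cite[Theorems 3.7 and 3.9]{LL01}, it strictly increases $\ip{g}{g}_{K_a}$ unless $g$ is a translate of $g^*$. To apply this when $a\ge0$, note that on any ball $K_a$ agrees, up to an additive constant, with a positive radial kernel that decreases strictly to zero. We conclude that $e\ge0$ on the cone, and that each of its zeros is a translate of a radially decreasing function.

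Let $g_0,g_1$ be radially decreasing probability densities with $e[g_0]=e[g_1]=0$, labeled so that $\supp g_1\subset\supp g_0$. By shrinking $g_1$ slightly and mollifying it, we approximate it in $H^s$ by functions $\varphi$ with $0\le\varphi\le C_\varphi g_0$. So \eqref{cone} gives $e(g_0,g_1)=0$, and hence $e[\frac12(g_0+g_1)]=0$. The lifts of $g_0$, $g_1$ and their midpoint are thus minimizers of $E$. By Lemma \ref{lem_mid}, $g_0=g_1$.

If $\rho$ is any centered minimizer, then $e[g_O]=0$ for a.e. $O$ by \eqref{proj}. Since $g_O$ is centered, it equals this unique radially decreasing density. This determines $\hat\rho$, and hence $\rho$. \qed

\subsection{Projection to a fractional dimension}

Assume that $a<-2$ and $a\le2-d$. Let $N=-b$ and $\gamma=a-b$. Then $2<N<d\le N+2$ and $0<\gamma<2$. Centered minimizers are radial by Theorem \ref{thm_rad}, and this lets us project to dimension $N$ even when $N$ is not an integer.

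For real $D>0$ let $j_D(z)=\Gamma(\frac D2)(\frac2z)^{D/2-1}J_{D/2-1}(z)$. Then $j_d(r|\xi|)$ is the Fourier transform of the uniform distribution on $\partial B(0;r)$. Sonine's formula \cite[Section 12.11]{Wat44} states that, for $D'<D$,
\begin{equation}\label{sonine}
j_D(z)=c_{D,D'}\int_0^1j_{D'}(rz)(1-r^2)^{\frac{D-D'}2-1}r^{D'-1}\rd r,\qquad c_{D,D'}>0\,.
\end{equation}
The Hankel transform $Hg(z)=\int_0^\infty g(r)j_N(rz)r^{N-1}\rd r$ is a multiple of a unitary operator on $L^2(r^{N-1}\rd r)$. It turns $-\partial_r^2-\frac{N-1}{r}\partial_r$ into multiplication by $z^2$.

Let $\rho$ be a radial probability measure with outer radius $R$ and no atom at the origin. By \eqref{sonine} with $(D,D')=(d,N)$, we have $\hat\rho(\xi)=Hg(|\xi|)$, where $g$ is a probability density with respect to $r^{N-1}\rd r$. This density is positive on $(0,R)$ and vanishes beyond $R$. Lemma \ref{lem_Fou}(i) gives $E[\rho]-\min E=e[g]$, where now
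\[
e[g]=\frac{|S^{d-1}|}{2}\int_0^\infty(c_b-c_az^{-\gamma})|Hg|^2z^{N-1}\rd z-\frac{C_0}2|Hg(0)|^2\,.
\]
We consider $e$ on the cone of nonnegative functions in $L^2(r^{N-1}\rd r)$ with bounded support. Since $\gamma<N$, it is $L^2$-continuous on functions supported in a fixed bounded interval.

If $g$ is a nonincreasing probability density, then $Hg$ is a mixture of the functions $j_{N+2}(r\,\cdot)$, by \eqref{sonine} with $(D,D')=(N+2,N)$. Since $d\le N+2$, it is also a mixture of the functions $j_d(r\,\cdot)$. So $g$ comes from a probability measure on $\R^d$, and $e[g]\ge0$.

For general $g$ in the cone, let $g^*$ be its nonincreasing rearrangement with respect to $r^{N-1}\rd r$. It has the same mass and the same $L^2$ norm. For $\kappa>0$ we have
\[
\int_0^\infty\frac{|Hg|^2}{\kappa+z^2}z^{N-1}\rd z=C_N\sup_v\int_0^\infty\big(2gv-\kappa v^2-|v'|^2\big)r^{N-1}\rd r\,,
\]
where $v$ runs over nonnegative Lipschitz functions with bounded support. Replacing $(g,v)$ by $(g^*,v^*)$ does not decrease the last integral. This follows from the Hardy-Littlewood inequality and from the P\'olya-Szeg\H{o} inequality $\int|(v^*)'|^2r^{N-1}\le\int|v'|^2r^{N-1}$ for monomial weights \cite[Section 4]{CR13}. Since $0<\gamma<2$, the function $z^{-\gamma}$ is a positive multiple of $\int_0^\infty\kappa^{-\gamma/2}(\kappa+z^2)^{-1}\rd\kappa$. Hence $e[g]\ge e[g^*]\ge0$.

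Let $g_0,g_1$ correspond to centered minimizers $\rho_0,\rho_1$, where the outer radius of $\rho_0$ is at least that of $\rho_1$. Then $\min\{g_1,\ell g_0\}\to g_1$ in $L^2$ as $\ell\to\infty$, so \eqref{cone} gives $e(g_0,g_1)=0$. Thus $\frac12(\rho_0+\rho_1)$ is a minimizer, and Lemma \ref{lem_mid} gives $\rho_0=\rho_1$. \qed

\subsection{The remaining cases in dimensions one and two}

Assume that $d\le2$, $-1<b\le2-d$ and $a\ge2$. For $d=1$ the result is the classical one by displacement convexity. If $X$ is the quantile function of $\rho$, then
\[
E[\rho]=\iint_{0<r<r'<1}W\big(X(r')-X(r)\big)\rd r\rd r'\,.
\]
Since $W$ is strictly convex on $[0,\infty)$, two minimizing quantile functions differ by a constant.

Now let $d=2$, so that $-1<b\le0$. For a function $v$ on $\R$, let $\cR v(\bx)$ be the average of $v(\bx\cdot\be)$ over $\be\in S^1$. Then $W=\cR\tilde W$, where $\tilde W=\alpha K_b-\beta K_a+c$ on $\R$ with $\alpha,\beta>0$. So $E[\rho]$ is the average of the $\tilde W$-energies of the projections of $\rho$ to lines. By the case $d=1$ and scaling, the $\tilde W$-energy has a unique centered minimizer $g$, which is even. It suffices to show that $g$ is the projection of a radial probability measure. For then almost all projections of a centered minimizer of $E$ must equal $g$, and this determines its Fourier transform.

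The function $\phi=-\beta K_a*g$ is even and convex, and grows like $|x|^a$. The functional $\frac12\ip{\rho}{\rho}_{K_b}+\int\cR\phi\rd\rho$ has a unique minimizer $\rho\in\cM(\R^2)$, and its support is compact. For a suitable constant $c'$, the function $V=K_b*\rho+\cR\phi-c'$ satisfies $V\ge0$ a.e. and $V\le0$ on $\supp\rho$. These are the standard properties of weighted equilibrium measures, see \cite[Theorem I.1.3]{SaT97} and \cite[Chapter 4]{BHS19}.

The measure $\rho$ is radial and has no atoms. Let $R$ be its outer radius. Since $b>-1$, $V$ is continuous away from the origin. It is subharmonic off $\supp\rho$, so the maximum principle gives $V=0$ for $0<|\bx|\le R$. For $|\bx|\ge R$ it is a nonnegative convex function of $\ln|\bx|$ which vanishes at $R$, and so it is nondecreasing.

Let $\tilde g$ be the projection of $\rho$, an absolutely continuous measure on $[-R,R]$. Then $V=\cR v$, where $v=\alpha K_b*\tilde g+\phi-c''$ for a constant $c''$. Abel's inversion formula reads
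\[
\int_0^xv=x\int_0^1\frac{V(xr\be_1)\,r}{\sqrt{1-r^2}}\rd r,\qquad x>0\,.
\]
The right side vanishes for $x\le R$ and is nondecreasing. So $v=0$ a.e. on $[-R,R]$, and $v\ge0$ a.e. Wherever $v$ is finite it is the limit of its local averages, by dominated convergence. Hence $v\ge0$ everywhere.

By Theorem \ref{thm_EL}, there is a constant $c'''$ for which $v_g=\alpha K_b*g+\phi-c'''$ is nonnegative a.e. and vanishes $g$-a.e. Therefore
\[
\alpha\ip{g-\tilde g}{g-\tilde g}_{K_b}=\int(v_g-v)\rd(g-\tilde g)=-\int v_g\rd\tilde g-\int v\rd g\le0\,.
\]
Lemma \ref{lem_Fou}(i) gives $g=\tilde g$, as required. \qed

\section{Proof of Theorem \ref{thm_shell}}\label{sec_shell}

The assumptions imply $d\ge3$ and $b>4-d$. For $p\in\{a,b\}$ put
\[
\beta_p=1-\frac p2>0,\qquad\kappa_p=\frac{d+p-4}2>0,\qquad\text{so that}\quad\beta_p+\kappa_p=\frac d2-1\,.
\]
The hypothesis $a+b\ge6-d$ says that $\kappa_b\ge\beta_a$.

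Let $\sigma_v$ be the uniform distribution on the sphere $\{|\by|^2=v\}$. We regard $K_p*\sigma_1$ as a function of $u=|\bx|^2$ and set $g_p=-2\partial_u(K_p*\sigma_1)$. This function is positive, because $-K_p*\sigma_1$ is radial and strictly subharmonic. It is $C^1$ on $(0,\infty)$, because $p>3-d$. Differentiating the hypergeometric formula for the potential of a sphere \cite[Section 3]{FM25}, and passing to the limit if $p=0$, gives
\begin{equation}\label{hyp}
g_p(u)=\begin{cases}\frac{d+p-2}{d}\,{}_2F_1(\beta_p,-\kappa_p;\frac d2+1;u),&u<1\,,\\[2pt]
u^{-\beta_p}\,{}_2F_1(\beta_p,-\kappa_p-1;\frac d2;u^{-1}),&u>1\,.\end{cases}
\end{equation}
Define $\chi_p=-ug_p'/g_p$ and $\zeta_p=\beta_p-\chi_p$.

\begin{lemma}\label{lem_ric}
For $u\ne1$ we have $\chi_b'>0$, $\chi_a<\chi_b$ and $\zeta_a<\zeta_b$.
\end{lemma}

\begin{proof}
We omit the index $p$ where possible. Both expressions in \eqref{hyp} solve the hypergeometric equation with parameters $(\beta,-\kappa;\frac d2+1)$. In terms of $\chi$ and $\zeta$ it reads
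\begin{align}
(1-u)u\chi'&=\chi(\chi-\tfrac d2)+u(\beta-\chi)(\kappa+\chi)\,,\label{ric1}\\
(1-u)u\zeta'&=(\beta-\zeta)(\kappa+1+\zeta)-u\zeta(\tfrac d2-1-\zeta)\,.\label{ric2}
\end{align}
The series in \eqref{hyp} give the expansions
\begin{equation}\label{asym}
\chi=\frac{2\beta\kappa}{d+2}u+O(u^2)\quad\text{as }u\to0,\qquad\zeta=\frac{2\beta(\kappa+1)}{d\,u}+O(u^{-2})\quad\text{as }u\to\infty\,,
\end{equation}
which may be differentiated.

We use the following observation five times. Suppose that $y$ is positive near $0$ and near $\infty$, and that $(1-u)uy'>0$ at each zero $u\ne1$ of $y$. Then $y>0$ for $u\ne1$, as one sees by looking at the first zero in $(0,1)$ or the last zero in $(1,\infty)$.

For $y=\chi$ and $y=\zeta$, the values of $(1-u)uy'$ at a zero are $u\beta\kappa$ and $\beta(\kappa+1)$. With \eqref{asym}, this gives $\chi>0$ and $\zeta>0$. For $y=u\chi'$, differentiating \eqref{ric1} shows that the value at a zero is $u\zeta(\kappa+\chi)>0$. So $\chi'>0$.

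Let $\delta=\frac{a-b}2=\beta_b-\beta_a=\kappa_a-\kappa_b$. For $y=\zeta_b-\zeta_a$, the value at a zero is $\delta(2\zeta_b+\kappa_b+1-\beta_a)>0$ by \eqref{ric2}. This function tends to $\delta$ at $0$. It is positive near $\infty$ by \eqref{asym}, because
\[
\beta_b(\kappa_b+1)-\beta_a(\kappa_a+1)=\delta(\kappa_b+1-\beta_a)>0\,.
\]
So $\zeta_a<\zeta_b$.

For $y=\chi_b-\chi_a$, the value at a zero is $u\delta(2\chi_b+\kappa_b-\beta_a)>0$ by \eqref{ric1}. This function tends to $\delta$ at $\infty$. If $\kappa_b>\beta_a$, it is positive near $0$, because $\beta_b\kappa_b-\beta_a\kappa_a=\delta(\kappa_b-\beta_a)$. So $\chi_a<\chi_b$ in that case. If $\kappa_b=\beta_a$, approximating $a$ from above gives $y\ge0$. A zero $u\ne1$ would then have $y'(u)=0$, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_shell}]
By Theorem \ref{thm_rad}, a centered minimizer has the form $\rho=\int\sigma_v\rd\nu(v)$, with $\nu$ a compactly supported probability measure on $[0,\infty)$. Let $g_p(u,v)=v^{-\beta_p}g_p(u/v)$, extended by its limit $u^{-\beta_p}$ at $v=0$. For $u=|\bx|^2>0$ we have
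\[
2\partial_u(W*\rho)=Z_a(u)-Z_b(u),\qquad Z_p(u)=\int g_p(u,v)\rd\nu(v)\,.
\]
Fix $u$ and consider the probability measures $\rd\nu_p=Z_p(u)^{-1}g_p(u,v)\rd\nu$. With $\chi_p$ evaluated at $u/v$,
\[
u\,\partial_u\ln\frac{Z_a}{Z_b}=\Big(\int\chi_b\rd\nu_b-\int\chi_b\rd\nu_a\Big)+\int(\chi_b-\chi_a)\rd\nu_a\,.
\]
We have $v\partial_v\ln g_p(u,v)=-\zeta_p(u/v)$. So by Lemma \ref{lem_ric}, the density $\rd\nu_a/\rd\nu_b$ is nondecreasing in $v$, while $\chi_b(u/v)$ is nonincreasing in $v$. Chebyshev's integral inequality shows that the bracket is nonnegative. The last integral is nonnegative, and is positive unless $\nu=\delta_u$.

Thus $Z_a/Z_b$ is strictly increasing. It follows that $W*\rho$ has at most one critical radius in $(0,\infty)$, and is strictly decreasing before that radius.

By Theorem \ref{thm_EL}, $W*\rho$ attains its minimum at every nonzero point of $\supp\rho$. Such points exist, since $\delta_0$ is not a minimizer. They therefore all lie on one sphere $\partial B(0;R)$. An atom at the origin would require $b>0$. In that case $W*\rho$ is continuous and $(W*\rho)(0)>C_0$, so there is no such atom. Hence $\rho$ is the uniform distribution on $\partial B(0;R)$.

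For this measure,
\[
\ip{\rho}{\rho}_{|\bx|^p}=C_d\,(2R)^p\,\frac{\Gamma(\frac{d+p-1}2)}{\Gamma(\frac{2d+p-2}2)}\,,
\]
where $C_d$ depends only on $d$. So \eqref{virial} gives \eqref{Rab}.
\end{proof}

\end{document}
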